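\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\Sd{\mathbb S^d}
\def\Ac{\mathcal A}
\def\Dc{\mathcal D}
\def\Fc{\mathcal F}
\def\Lc{\mathcal L}
\def\Mc{\mathcal M}
\def\Xc{\mathcal X}
\def\eps{\varepsilon}
\def\om{\omega}
\def\wt{\langle\omega\rangle}
\def\bx{\mathbf x}
\def\tr{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Strong-viscosity solutions to fully nonlinear path-dependent PDEs and density of classical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
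\maketitle

\begin{abstract}
Cosso and Russo defined strong-viscosity solutions to path-dependent PDEs as limits of classical solutions to perturbed equations. They proved existence and uniqueness for the heat equation, and later for semilinear equations. We prove existence and uniqueness for fully nonlinear equations in any dimension. The equation may be degenerate, it need not be convex or concave, and its dependence on the path is measured in the supremum norm. The terminal condition is any continuous functional of polynomial growth. The approximating classical solutions solve the original equation with an added vanishing Laplacian. In the uniformly parabolic case they solve the original equation itself. Finally, we prove a comparison theorem for semicontinuous Crandall--Lions viscosity sub and supersolutions, and we show that the two notions of solution coincide.
\end{abstract}

\noindent{\bf Key words:} functional It\^o calculus; strong-viscosity solutions; path-dependent Isaacs equations; vanishing viscosity; comparison theorem.

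\medskip
\noindent{\bf 2020 Math Subject Classification:} 35D40; 35K55; 35R15; 60H30.

\section{Introduction}

The functional It\^o calculus of Dupire \cite{Du} and Cont and Fourni\'e \cite{CF} associates with a non-Markovian control problem or game an equation of the form
\[
\partial_tu+H(t,\om,u,Du,D^2u)=0,\qquad u(T,\om)=G(\om).
\]
Here $\om$ is a continuous path, $\partial_t$ is the horizontal derivative, and $D$, $D^2$ are the vertical derivatives. Classical solutions may fail to exist even for the heat equation. For this reason Cosso and Russo \cite{CR14} introduced \emph{strong-viscosity solutions}, which are limits of classical solutions to perturbed equations. Their well-posedness theorem states that the path-dependent heat equation has exactly one such solution when $G$ is locally uniformly continuous with polynomial growth. They also proved that strong-viscosity and viscosity solutions agree for a class of semilinear equations in finite dimension. In \cite{CR19} they extended the existence theory to a class of semilinear path-dependent equations.

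With this notion the hard part is existence, since classical solutions have to be produced. Ekren and Zhang \cite[Introduction]{EZ} pointed out that existence was unclear in the fully nonlinear case. The method of \cite{CR14,CR19} is to make the data smooth and finite dimensional and then use regularity theory. This cannot be expected to work for a general $H$, because nonconvex uniformly elliptic equations may have solutions which are not $C^2$, see Nadirashvili and Vl\u adu\c t \cite{NV}.

Fully nonlinear equations have since been treated with other notions of solution. Ekren, Touzi and Zhang \cite{ETZ1,ETZ2} define tangency through optimal stopping. Their comparison proof uses classical solutions of path-frozen PDEs, which for Isaacs equations requires nondegeneracy and dimension at most two. Ren, Touzi and Zhang \cite{RTZ} allow degeneracy under a stronger continuity assumption in the path. Ekren and Zhang \cite{EZ} and Bouchard, Loeper and Tan \cite{BLT} define solutions by approximation, but their approximants solve finite dimensional equations only in the viscosity sense. The Crandall--Lions definition was studied in \cite{CR22} for the heat equation. For Bellman equations it was studied by Zhou \cite{Zh} and by Cosso, Gozzi, Rosestolato and Russo \cite{CGRR}, whose comparison theorems require, respectively, a Lipschitz-type condition and uniform continuity of the sub and supersolutions. Tang and Zhou \cite{TZ} extended the approach of \cite{Zh} to general Hamiltonians and to games. Their general existence theorem assumes comparison and a suitable pair of sub and supersolutions with the same terminal value.

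Our main result is Theorem \ref{T:main}. We assume that $H$ is Lipschitz in $(u,Du,D^2u)$ and satisfies the path-dependent form of the structure condition of Ishii and Lions \cite{IL}. This covers degenerate Isaacs equations in any dimension, with coefficients that are Lipschitz for the supremum norm. For every continuous $G$ of polynomial growth we prove that there is a unique strong-viscosity solution. It is the limit, uniformly on compact sets, of classical solutions to
\[
\partial_tu+H(t,\om,u,Du,D^2u)+\eps\tr D^2u=0 ,
\]
so that $H$ is neither mollified nor made finite dimensional. If $H$ is uniformly elliptic, one can take $\eps=0$. Thus \emph{the classical solutions of a uniformly parabolic path-dependent equation are dense among its viscosity solutions, with no convexity assumption}. An example shows that this fails for degenerate equations. We also prove comparison for Crandall--Lions sub and supersolutions which are only semicontinuous, and we deduce the equivalence of the two notions on path space. To our knowledge these statements are new.

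Classical solutions are obtained by using the memory of the path instead of regularity estimates. Suppose that a smooth supersolution lies \emph{below} a smooth subsolution. We interpolate between them with a weight that solves an ordinary differential equation along the path. Such a weight has no vertical derivative, and it can be chosen so that the result is an exact solution. It then remains to build smooth sub and supersolutions close to each other, and here we borrow several ideas. We freeze the path as in \cite{ETZ2}, on a deterministic grid as in \cite{BLT}, and we shake the coefficients as in Krylov \cite{Kr}. We run Perron's method among finite maxima of smooth strict subsolutions, a device that goes back to Bungart \cite{Bu} in pluripotential theory. Regularized maxima are a classical tool for convex equations, see \cite{HLP}. Without convexity they produce an error, which we confine to a small set of times by an algebraic argument and then absorb in a time integral. Comparison is proved by testing against piecewise smooth barriers, in the spirit of \cite{ETZ2,CGRR}. It uses a smooth variational principle, as in \cite{CR22}, with the gauge functional of \cite{Zh}.

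Section \ref{S:calc} collects the tools from functional It\^o calculus. In Section \ref{S:SV} we discuss classical solutions, define strong-viscosity solutions, prove the main theorem and give the degenerate example. The construction of the barriers, which is finite dimensional, occupies the Appendix.

\section{Functional It\^o calculus: preliminaries}\label{S:calc}

\subsection{Background: pathwise derivatives}

Fix $T>0$ and $d\ge1$. Let $\Omega=C([0,T];\R^d)$, $\Lambda=[0,T]\times\Omega$, and
\[
\|\om\|_t=\sup_{s\le t}|\om(s)|,\qquad \wt_t=1+\|\om\|_t .
\]
A \emph{functional} is a map $u$ on $I\times\Omega$, with $I\subset[0,T]$ an interval, such that $u(t,\om)=u(t,\om(\cdot\wedge t))$. Continuity and semicontinuity refer to the product topology. For functionals this is equivalent to using the pseudometric $|t-t'|+\|\om(\cdot\wedge t)-\om'(\cdot\wedge t')\|_T$. Polynomial growth means a bound by a constant times a power of $\wt_t$. A relation holds \emph{on} a set $\Ac\subset\Omega$ if it holds on $[0,T]\times\Ac$. The space $\Sd$ of symmetric matrices carries the operator norm. A \emph{modulus} is a continuous, nondecreasing, subadditive function on $[0,\infty)$ vanishing at $0$.

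As in \cite{ETZ1,TZ}, derivatives are defined through It\^o's formula.

\begin{Definition}\label{D:C12}
A continuous functional $u$ belongs to $C^{1,2}(I\times\Omega)$ if there are continuous functionals $\partial_tu$, $Du$, $D^2u$, with values in $\R$, $\R^d$, $\Sd$, such that
\[
du(s,X)=\partial_tu(s,X)\,ds+Du(s,X)\cdot dX_s+\tfrac12\tr\big(D^2u(s,X)\,d[X]_s\big)\quad\text{on }[t,t']
\]
for every $[t,t']\subset I$ and every continuous adapted process $X$ which is a semimartingale on $[t,t']$. We write $u\in C^{1,2}_p(I\times\Omega)$ if $u$ and its derivatives also have polynomial growth.
\end{Definition}

In the notation of \cite{CR14}, these three derivatives correspond to $\partial_t+D^H$, $D^V$ and $D^{VV}$.

\begin{Remark}\label{R:calc}
(i) By the ordinary It\^o formula, $C^{1,2}$ is stable under composition with smooth functions, and the chain rule holds. It contains $t$ and the coordinates of $\om(t)$. For a continuous functional $a$ it contains $\int_0^ta(s,\om)\,ds$, whose derivatives are $(a,0,0)$. A continuous function of $\om(\cdot\wedge t_0)$ belongs to $C^{1,2}([t_0,T]\times\Omega)$ and has zero derivatives.

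(ii) Let $e\in C^{1,2}([t,t']\times\Omega)$, $t<t'$, attain its minimum at $(t,\om)$. Continue $\om$ after $t$ with constant drift $b$ and constant diffusion matrix $\sigma$. It\^o's formula gives $\partial_te+b\cdot De+\frac12\tr(\sigma\sigma^\top D^2e)\ge0$ at $(t,\om)$. Since $b$ and $\sigma$ are arbitrary, $\partial_te\ge0$, $De=0$ and $D^2e\ge0$ at that point.
\end{Remark}

\subsection{Gauge functionals and a variational principle}

For an even integer $q\ge4$, $a\ge0$ and $z\in\R^d$, set, following Zhou \cite{Zh},
\[
\Psi_q(a,z)=\frac{\big((a^q-|z|^q)^+\big)^3}{a^{2q}}+3|z|^q,\qquad \Upsilon_q(t,\om)=\Psi_q(\|\om\|_t,\om(t)),
\]
where the fraction is $0$ if $a=0$.

\begin{Lemma}\label{L:gauge}
We have $\Psi_q(a,z)=\Psi_q(a\vee|z|,z)$ and, for some $c=c(q)$,
\[
(a\vee|z|)^q\le\Psi_q\le3(a\vee|z|)^q,\qquad |D_z\Psi_q|\le c|z|^{q-1},\qquad |D_z^2\Psi_q|\le c|z|^{q-2}.
\]
Moreover $\Upsilon_q\in C_p^{1,2}(\Lambda)$, with derivatives $(0,D_z\Psi_q,D_z^2\Psi_q)$.
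\end{Lemma}

\begin{proof}
For $a>0$ we have $\Psi_q=a^qg(|z|^q/a^q)$, where $g(s)=((1-s)^+)^3+3s$ is $C^2$ and nondecreasing. This gives the identity and the bounds. The function $\Psi_q$ is $C^2$ away from the origin, hence everywhere by homogeneity. The last claim follows from It\^o's formula, because $\|X\|_s$ increases only when $|X_s|=\|X\|_s$, and $\partial_a\Psi_q$ vanishes for $|z|=a$.
\end{proof}

The next statement is the Borwein--Preiss principle of \cite[Lemma 2.13]{Zh}, see also \cite[Sections 2.2--2.3]{TZ}. It is applied with the gauge $|t-t'|^2+\Upsilon_6(T,\om(\cdot\wedge t)-\om'(\cdot\wedge t'))$, the weights $2^{-i}$ and a small tolerance. The functional $\pi$ is the resulting series of gauges, and the bound on its derivatives follows from Lemma \ref{L:gauge}.

\begin{Lemma}\label{L:BP}
Let $e$ be an upper semicontinuous functional on $[t_0,T]\times\Omega$, bounded above, and let $\eta>0$. There is a point $(\hat t,\hat\om)$ with $e(\hat t,\hat\om)\ge\sup e-\eta$ and the following property. If $\hat t<T$, there is $\pi\in C_p^{1,2}([\hat t,T]\times\Omega)$ such that $e-\pi$ attains its maximum over $[\hat t,T]\times\Omega$ at $(\hat t,\hat\om)$, and $|\partial_t\pi|+|D\pi|+|D^2\pi|\le\eta$ at that point.
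\end{Lemma}

\subsection{An extremal operator}

Given $L\ge1$, define the subadditive and positively homogeneous operator
\[
\Mc e=L\big(\wt_t|De|+\wt_t^2\tr\big((D^2e)^+\big)\big).
\]
By Lemma \ref{L:gauge}, for $\lambda$ large depending on $(L,q,d)$, the functionals
\[
\Phi=2^qe^{\lambda(T-t)}(1+\Upsilon_q),\qquad \Xi=2^qe^{\lambda t}(1+\Upsilon_q)
\]
lie between $\wt_t^q$ and a constant multiple of $\wt_t^q$, and satisfy
\begin{equation}\label{E:weights}
\partial_t\Phi+\Mc\Phi\le-\Phi,\qquad \partial_t\Xi-L\Xi-\Mc(-\Xi)\ge\Xi .
\end{equation}

Let $\Xc(t_0,\om_0)$ be the class of continuous processes $X$, on arbitrary filtered spaces carrying a Brownian motion $W$, such that $X=\om_0$ on $[0,t_0]$ and, after $t_0$,
\[
dX_t=b_t\,dt+\sigma_t\,dW_t,\qquad |b_t|\le L(1+\|X\|_t),\quad |\sigma_t|^2\le2L(1+\|X\|_t)^2 .
\]
Standard estimates show that every moment of $\|X\|_T$ is bounded over this class and that the laws are tight. Hence, for continuous functionals $g_n$ with a common polynomial bound,
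\begin{equation}\label{E:tight}
g_n\to0\text{ uniformly on compact sets}\quad\Longrightarrow\quad \sup_{X\in\Xc(t_0,\om_0)}\E\sup_t|g_n(t,X)|\to0 .
\end{equation}

\begin{Lemma}\label{L:lin}
Let $e\in C^{1,2}([t_0,t_1]\times\Omega)$ and let $f$ be a continuous functional. Suppose that $e$ and $f$ have polynomial growth and that $\partial_te+L|e|+\Mc e+f\ge0$. Then
\[
e(t_0,\om_0)\le\sup\E\Big[\Gamma_{t_1}e(t_1,X)+\int_{t_0}^{t_1}\Gamma_sf(s,X)\,ds\Big],
\]
where the supremum is over $X\in\Xc(t_0,\om_0)$ and $\Gamma_s=\exp\int_{t_0}^sc_r\,dr$, with $c$ continuous, adapted and bounded by $L$.
\end{Lemma}

\begin{proof}
Let $\kappa>0$, $\eta=\kappa/(L(d+2)\wt_t^2)$ and $\chi(s)=s^+\wedge1$. The continuous functionals
\[
c=\frac{Le}{\sqrt{e^2+\eta^2}},\qquad b=\frac{L\wt_tDe}{\sqrt{|De|^2+\eta^2}},\qquad a=L\wt_t^2\,\chi(D^2e/\eta)
\]
satisfy $L|e|+\Mc e\le ce+b\cdot De+\tr(aD^2e)+\kappa$. The equation $dX=b(t,X)dt+\sqrt{2a(t,X)}\,dW$ on $[t_0,t_1]$, started from $\om_0$, has continuous non-anticipative coefficients of linear growth. It therefore has a weak solution: see \cite[Chapter IV, Theorem 2.2]{IW} for bounded coefficients, and use truncation and tightness. By It\^o's formula, $\Gamma_se(s,X)+\int_{t_0}^s\Gamma_r(f(r,X)+\kappa)\,dr$ is a local submartingale. Its supremum is integrable, so it is a submartingale. Let $\kappa\to0$.
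\end{proof}

\section{Strong-viscosity solutions to fully nonlinear path-dependent PDEs}\label{S:SV}

Let $H\colon\Lambda\times\R\times\R^d\times\Sd\to\R$ be non-anticipative and let $G\colon\Omega\to\R$. We study
\begin{equation}\label{E:PPDE}
\begin{cases}
\Lc u:=\partial_tu+H(t,\om,u,Du,D^2u)=0&\text{on }[0,T)\times\Omega,\\
u(T,\cdot)=G.
\end{cases}
\end{equation}
For $\beta>0$, call a pair $(S,S')$ in $\Sd$ \emph{$\beta$-coupled} if $|S|,|S'|\le\beta$ and
\[
S\xi\cdot\xi-S'\xi'\cdot\xi'\le\beta|\xi-\xi'|^2\qquad\text{for all }\xi,\xi'\in\R^d.
\]
Our assumptions are the following, for some constants $L\ge1$ and $m\ge0$.

\begin{itemize}
\item[(H1)] $H$ and $G$ are continuous, $H(t,\om,y,p,S)$ is nondecreasing in $S$, and
\[
|H(t,\om,0,0,0)|\le L\wt_t^m,\qquad |G(\om)|\le L\wt_T^m .
\]
\item[(H2)] $|H(t,\om,y,p,S)-H(t,\om,y',p',S')|\le L\big(|y-y'|+\wt_t|p-p'|+\wt_t^2|S-S'|\big)$.
\item[(H3)] For each $R$ there is a modulus $\rho_R$ such that
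\[
H(t,\om,y,p,S)-H(t,\om',y,p,S')\le\rho_R\big(\beta\|\om-\om'\|_t^2+(1+|p|)\|\om-\om'\|_t\big)
\]
whenever $|y|,\|\om\|_t,\|\om'\|_t\le R$ and $(S,S')$ is $\beta$-coupled.
\end{itemize}
One statement uses, in addition, local uniform ellipticity.
\begin{itemize}
\item[(E)] For each $R$ there is $\lambda_R>0$ such that $H(t,\om,y,p,S+N)\ge H(t,\om,y,p,S)+\lambda_R\tr N$ whenever $N\ge0$ and $\|\om\|_t\le R$.
\end{itemize}

\begin{Remark}
The conditions (H1)--(H3) on $H$ hold for the Isaacs Hamiltonian
\[
H=\inf_{i}\sup_{j}\Big\{\tfrac12\tr\big(\sigma_{ij}\sigma_{ij}^\top(t,\om)S\big)+b_{ij}(t,\om)\cdot p+f_{ij}\big(t,\om,y,\sigma_{ij}^\top(t,\om)p\big)\Big\},
\]
with arbitrary index sets, if the following holds uniformly in $(i,j)$. The coefficients are continuous. The maps $b$ and $\sigma$ have linear growth and are Lipschitz for $\|\cdot\|_t$ on bounded sets. The map $f$ is Lipschitz in $(y,z)$, has polynomial growth at $(y,z)=0$, and satisfies $|f(t,\om,y,z)-f(t,\om',y,z)|\le\rho_R((1+|z|)\|\om-\om'\|_t)$ for $|y|,\|\om\|_t,\|\om'\|_t\le R$. Indeed, for a $\beta$-coupled pair, $\tr(\sigma\sigma^\top S)-\tr(\sigma'\sigma'^\top S')$ is at most $\beta$ times the squared Frobenius norm of $\sigma-\sigma'$.
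\end{Remark}

From (H1)--(H2) we get, for $u,e\in C^{1,2}$,
\begin{equation}\label{E:sub}
\Lc(u+e)\le\Lc u+\partial_te+L|e|+\Mc e .
\end{equation}
With \eqref{E:weights} this gives, for every constant $\kappa\ge0$,
\begin{equation}\label{E:Xi}
\Lc(u+\kappa\Xi)\ge\Lc u+\kappa\Xi,\qquad \Lc(u-\kappa\Xi)\le\Lc u-\kappa\Xi .
\end{equation}
Replacing $(u,H,G)$ by $(-u,-H(t,\om,-y,-p,-S),-G)$ preserves all our assumptions and exchanges sub and supersolutions. We refer to this as \emph{symmetry}.

\subsection{Fully nonlinear equation: classical solutions}

\begin{Definition}
A continuous functional $u$ on $\Lambda$ which belongs to $C^{1,2}([0,T)\times\Omega)$ is a \textbf{classical subsolution} to \eqref{E:PPDE} if $\Lc u\ge0$ and $u(T,\cdot)\le G$. \textbf{Classical supersolutions} and \textbf{classical solutions} are defined with the reverse inequalities and with equalities.
\end{Definition}

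The next proposition produces all the classical solutions in this paper. Terminal values play no role in it. Note that in (i) the supersolution is the smaller of the two functionals.

\begin{Proposition}\label{P:ODE}
Assume \textup{(H1)--(H2)}. Let $\underline u,\overline u\in C^{1,2}(\Lambda)$ satisfy $\underline u<\overline u$. In each of the following cases there is $u\in C^{1,2}(\Lambda)$ with $\underline u\le u\le\overline u$ and the stated property.
\begin{itemize}
\item[\textup{(i)}] If $\Lc\underline u\le0\le\Lc\overline u$ on $\Lambda$, then $\Lc u=0$ on $\Lambda$.
\item[\textup{(ii)}] If $\Lc\overline u\ge0$ on $\Lambda$, then $\Lc u\ge0$ on $\Lambda$, and $u(\cdot,\om)=\underline u(\cdot,\om)$ for each $\om$ with $\Lc\underline u(\cdot,\om)\ge0$.
\item[\textup{(iii)}] If $\Lc\underline u\le0$ on $\Lambda$, then $\Lc u\le0$ on $\Lambda$, and $u(\cdot,\om)=\overline u(\cdot,\om)$ for each $\om$ with $\Lc\overline u(\cdot,\om)\le0$.
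\end{itemize}
\end{Proposition}

\begin{proof}
Put $e=\overline u-\underline u$ and, for a real number $\mu$,
\[
Q(t,\om,\mu)=\frac{\Lc(\underline u+\mu e)(t,\om)}{e(t,\om)} .
\]
This function is continuous and non-anticipative. By (H2) it is Lipschitz in $\mu$, with a constant which is bounded on compact subsets of $\Lambda$. For each $\om$, each of the problems
\[
\text{(a)}\quad\dot\mu=-Q(t,\om,\mu),\ \ \mu(0)=\tfrac12,\qquad\qquad\text{(b)}\quad\dot\mu=Q(t,\om,\mu)^-,\ \ \mu(0)=0,
\]
has a unique solution $\mu(\cdot,\om)$ on $[0,T]$. By uniqueness $\mu$ is non-anticipative, and by Gronwall's lemma it is continuous on $\Lambda$. By Remark \ref{R:calc}(i), $\mu\in C^{1,2}(\Lambda)$ with derivatives $(\dot\mu,0,0)$. Hence $u=\underline u+\mu e$ belongs to $C^{1,2}(\Lambda)$ and
\[
\Lc u=e\,\big(\dot\mu+Q(t,\om,\mu)\big).
\]
In case (i) use (a). Then $\Lc u=0$, and $\mu$ stays in $[0,1]$ because $Q(\cdot,0)\le0\le Q(\cdot,1)$. In case (ii) use (b). Then $\Lc u=eQ^+\ge0$. The constant $1$ solves the differential equation, so $0\le\mu\le1$. If $Q(\cdot,\om,0)\ge0$, then $\mu(\cdot,\om)=0$. Case (iii) follows by symmetry.
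\end{proof}

\subsection{Fully nonlinear equation: strong-viscosity solutions}

The following is the definition of \cite{CR14}, written for a general Hamiltonian. As in \cite{CR19}, uniformity is required on compact sets.

\begin{Definition}\label{D:SV}
A functional $u$ is a \textbf{strong-viscosity solution} (resp.\ \textbf{subsolution}, \textbf{supersolution}) to \eqref{E:PPDE} if there is a sequence $(u_n,H_n,G_n)$ with these properties.
\begin{itemize}
\item[(i)] The pairs $(H_n,G_n)$ satisfy (H1)--(H2) with constants independent of $n$, and the $u_n$ have a common polynomial bound.
\item[(ii)] Each $u_n$ is a classical solution (resp.\ subsolution, supersolution) for the data $(H_n,G_n)$.
\item[(iii)] $(u_n,H_n,G_n)\to(u,H,G)$ uniformly on compact sets.
\end{itemize}
A \textbf{generalized strong-viscosity solution} is a functional which is both a strong-viscosity subsolution and a strong-viscosity supersolution.
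\end{Definition}

We take the Crandall--Lions definition in the form used in \cite{TZ}, with a growth condition.

\begin{Definition}\label{D:visc}
An upper semicontinuous functional $u$ on $\Lambda$, with $u^+$ of polynomial growth, is a \textbf{viscosity subsolution on} $\Ac\subset\Omega$ if the following holds for each $\om\in\Ac$. First, $u(T,\om)\le G(\om)$. Second, $\Lc\varphi(t,\om)\ge0$ whenever $t<T$, $\varphi\in C_p^{1,2}([t,T]\times\Omega)$, $\varphi\ge u$ on $[t,T]\times\Omega$, and $\varphi(t,\om)=u(t,\om)$. We omit $\Ac$ when $\Ac=\Omega$. \textbf{Viscosity supersolutions} are defined by symmetry, and a \textbf{viscosity solution} is both.
\end{Definition}

A test function need only be given on $[t,t']\times\Omega$ for some $t'>t$. Indeed, we may replace it by $\chi\varphi+(1-\chi)N(1+\Upsilon_q)$, where $N$ and $q$ are large and $\chi$ is a smooth cutoff in time, equal to $1$ near $t$ and supported before $t'$.

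\begin{Theorem}\label{T:main}
Assume \textup{(H1)--(H3)}.
\begin{itemize}
\item[\textup{(i)}] Equation \eqref{E:PPDE} has a unique strong-viscosity solution $U$. It is also the unique generalized strong-viscosity solution and the unique viscosity solution.
\item[\textup{(ii)}] There are functionals $u_\eps\in C^{1,2}(\Lambda)$, $0<\eps\le1$, with a common polynomial bound, such that
\[
\Lc u_\eps+\eps\tr D^2u_\eps=0\quad\text{on }\Lambda,
\]
and $u_\eps\to U$ uniformly on compact subsets of $\Lambda$ as $\eps\to0$.
\item[\textup{(iii)}] If \textup{(E)} holds, there are functionals $u_n\in C^{1,2}(\Lambda)$, with a common polynomial bound, such that $\Lc u_n=0$ on $\Lambda$ and $u_n\to U$ uniformly on compact subsets of $\Lambda$.
\item[\textup{(iv)}] If $u$ is a subsolution and $u'$ is a supersolution, each in the viscosity or in the strong-viscosity sense, then $u\le U\le u'$.
\end{itemize}
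\end{Theorem}

The proof is completed in Subsection \ref{SS:exist}. We start with the easier half of the equivalence.

\begin{Proposition}\label{P:stab}
Every strong-viscosity subsolution (resp.\ supersolution) is a continuous viscosity subsolution (resp.\ supersolution).
\end{Proposition}

\begin{proof}
Let $u$ be a strong-viscosity subsolution, with approximating sequence $(u_n,H_n,G_n)$, operators $\Lc_n$ and common constant $L$. Then $u$ is continuous on compact sets, hence continuous. It has polynomial growth, and $u(T,\cdot)\le G$.

Let $\varphi$ be a test function at $(t_0,\om_0)$ and let $t_0<t_1<T$. By \eqref{E:sub} for $\Lc_n$, Lemma \ref{L:lin} applies to $e=u_n-\varphi$ and $f=\Lc_n\varphi$. We have $e\le u_n-u$, with equality at $(t_0,\om_0)$. Letting $n\to\infty$ and using \eqref{E:tight}, we obtain
\[
0\le\sup\E\int_{t_0}^{t_1}\Gamma_s\,\Lc\varphi(s,X)\,ds .
\]
Divide by $t_1-t_0$ and let $t_1\downarrow t_0$. Since $\Lc\varphi$ is continuous with polynomial growth, tightness and the moment bounds give $\Lc\varphi(t_0,\om_0)\ge0$.
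\end{proof}

\subsection{Barriers and comparison}

From now on we assume (H1)--(H3). Put $H^\eps=H+\eps\tr S$ and let $\Lc^\eps$ be the corresponding operator. We call $\eps$ \emph{admissible} if $\eps\in(0,1]$, or if $\eps=0$ and (E) holds.

We make three normalizations. The change of unknown $u\mapsto e^{Lt}u$ replaces $H$ by
\[
e^{Lt}H(t,\om,e^{-Lt}y,e^{-Lt}p,e^{-Lt}S)-Ly .
\]
It preserves the assumptions, the notions of solution and the term $\eps\tr S$. So we may suppose that \emph{$H$ is nonincreasing in $y$}. Next we enlarge $L$ so that (H1)--(H2) hold for all $H^\eps$, $0\le\eps\le1$. Finally we enlarge $m$ so that $q=m+1$ is an even integer, at least $4$. This $q$ is used in $\Phi$ and $\Xi$.

For $R\in[1,\infty]$ and $r,h>0$, let
\[
\Ac(R,r,h)=\big\{\om:\ \|\om\|_T\le R,\ \ |\om(s)-\om(s')|\le r\text{ whenever }|s-s'|\le h\big\}.
\]
This set is stable under stopping. Every compact subset of $\{\|\om\|_T\le R\}$ is contained in it when $h$ is small enough.

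\begin{Definition}
An \textbf{upper barrier} for $H^\eps$ on $\Ac$ is a bounded lower semicontinuous functional $w$ on $\Lambda$ with the following properties for each $\om\in\Ac$. First, $w(T,\om)\ge G(\om)$. Second, for each $t<T$ there are $t'>t$ and $\psi\in C_p^{1,2}([t,t']\times\Omega)$ such that
\[
\psi\ge w\ \text{ on }[t,t']\times\Omega,\qquad\psi(t,\om)=w(t,\om),\qquad\Lc^\eps\psi(t,\om)\le0 .
\]
\textbf{Lower barriers} are defined by symmetry.
\end{Definition}

By Remark \ref{R:calc}(ii), a lower barrier on $\Ac$ is a viscosity subsolution on $\Ac$. The next result is proved in the Appendix. It is essential that $r(R)$ does not depend on $n$.

\begin{Proposition}\label{P:barriers}
Let $G$ be uniformly continuous on bounded sets. There is $C_0=C_0(L,m,T)\ge1$, and for each $R\ge1$ there is $r(R)\in(0,1]$, such that for every $n\ge1$ the following holds with $\Ac=\Ac(R,r(R),T/n)$ and some $\bar\eps=\bar\eps(R,n)\in(0,1]$.
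\begin{itemize}
\item[\textup{(a)}] There are functionals $v$ and $w$ which are, respectively, a lower and an upper barrier on $\Ac$ for every $H^\eps$ with $0\le\eps\le\bar\eps$.
\item[\textup{(b)}] For each admissible $\eps\le\bar\eps$ there are a lower barrier $\tilde v$ and an upper barrier $\tilde w$ for $H^\eps$ on $\Ac$ which belong to $C_p^{1,2}(\Lambda)$ and satisfy $\Lc^\eps\tilde v\ge0\ge\Lc^\eps\tilde w$ on $\Ac$.
\end{itemize}
These four functionals are bounded in absolute value by $C_0R^m$. On $\Ac$ they satisfy $w-v\le2/R$ and $\tilde w-\tilde v\le2/R$.
\end{Proposition}

Since $R^m\le\wt_t^q/R$ when $\|\om\|_t>R$, it follows that
\begin{equation}\label{E:gap}
(w-v)\vee(\tilde w-\tilde v)\le2C_0\wt_t^q/R\qquad\text{on }\Ac(\infty,r(R),T/n).
\end{equation}
The next lemma shows that information on $\Ac(R,r,h)$ is enough for comparison.

\begin{Lemma}\label{L:MP}
Let $N,R\ge1$ and $r\in(0,1]$. There is $h_0=h_0(N,R,r)>0$ with the following property. Let $h\le h_0$ and $\eps\in[0,1]$. Let $u$ be a viscosity subsolution and $w$ an upper barrier, both for $H^\eps$ on $\Ac(R,r,h)$. If $u-w\le N(R^m+\wt_t^m)$ on $\Lambda$, then
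\[
u-w\le2N\Phi/R\qquad\text{on }\Ac(\infty,r/6,h).
\]
\end{Lemma}

\begin{proof}
Fix $t_0\in[0,T]$ and $\om_0\in\Ac(\infty,r/6,h)$.

\emph{Step 1. A penalty for oscillations.} Let $s_i=(t_0+ih)\wedge T$. On $[t_0,T]\times\Omega$ define the continuous functional
\[
V_1(t,\om)=\sum_{i\ge0}\exp\Big(\frac{(s_{i+1}-t)^+}{h}\Big)\,\Upsilon_4\big(t\wedge s_{i+1},\,\om-\om(\cdot\wedge s_i)\big).
\]
For $t\in[s_i,s_{i+1}]$, the terms of index greater than $i$ vanish, and those of smaller index depend only on $\om(\cdot\wedge s_i)$. Thus $V_1\in C_p^{1,2}([s_i,s_{i+1}]\times\Omega)$. Put $z=\om(t)-\om(s_i)$, so that $|z|\le2\wt_t$. By Lemma \ref{L:gauge},
\[
\partial_tV_1+\Mc V_1\le-|z|^4/h+c_1\wt_t^2|z|^2\le c_1^2h\wt_t^4,
\]
where $c_1$ depends only on $L$ and $d$. Set
\[
K=2N(1+R)^m(6/r)^4,\qquad h_0=\frac{N}{c_1^2KR},\qquad V=\frac{2N}R\Phi+K\big(V_1+\|\om-\om_0\|_{t_0}^4\big).
\]
Then $V(t_0,\om_0)=2N\Phi(t_0,\om_0)/R$. By \eqref{E:weights}, on each $[s_i,s_{i+1}]\times\Omega$,
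\begin{equation}\label{E:V}
\partial_tV+\Mc V\le-N/R .
\end{equation}

\emph{Step 2. Localization.} Let $e=u-w-V$. We claim that
\begin{equation}\label{E:loc}
e(t,\om)>0\quad\Longrightarrow\quad\om(\cdot\wedge t)\in\Ac(R,r,h)\ \text{ and }\ t<T .
\end{equation}
If $\|\om\|_t>R$, then $u-w\le2N\wt_t^m\le V$. So $e(t,\om)>0$ forces $\|\om\|_t\le R$ and $V(t,\om)<K(r/6)^4$. Hence $\|\om-\om_0\|_{t_0}\le r/6$, and on each $[s_i,s_{i+1}]$ the path $\om(\cdot\wedge t)$ stays within $r/6$ of its value at $s_i$. An increment of this path over an interval of length at most $h$ is therefore at most $r/2$ if the interval lies on one side of $t_0$, and at most $r$ in general. Finally $t<T$, because $u(T,\cdot)\le G\le w(T,\cdot)$ on $\Ac(R,r,h)$.

\emph{Step 3. Conclusion.} Suppose that $e(t_0,\om_0)>0$. The functional $e$ is upper semicontinuous, and it is bounded above by \eqref{E:loc}. For small $\eta$, Lemma \ref{L:BP} gives $(\hat t,\hat\om)$ with $e(\hat t,\hat\om)>0$. By \eqref{E:loc}, $\hat t<T$ and we may take $\hat\om\in\Ac(R,r,h)$. Let $\pi$ be as in Lemma \ref{L:BP}, and let $\psi$ touch $w$ at $(\hat t,\hat\om)$ as in the definition of an upper barrier. Up to an additive constant, $\psi+V+\pi$ is a test function for $u$ on a short interval $[\hat t,t']$. At $(\hat t,\hat\om)$ we have $u>w=\psi$. The monotonicity of $H$ in $y$ and in $S$, together with (H2) and \eqref{E:V}, gives at that point
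\[
0\le\Lc^\eps\psi+(\partial_tV+\Mc V)+(\partial_t\pi+\Mc\pi)\le-N/R+Ld(1+R)^2\eta .
\]
This is false for small $\eta$. Hence $e(t_0,\om_0)\le0$.
\end{proof}

\begin{Proposition}\label{P:U}
Let $G$ be uniformly continuous on bounded sets.
\begin{itemize}
\item[\textup{(a)}] There is a functional $U=U[G]$, with $U(T,\cdot)=G$ and $|U|\le M_0\Xi$ for a constant $M_0=M_0(L,m,T,d)$, which has the following property. For all $\gamma>0$ and $R\ge1$ there are $\varrho>0$ and $\bar n$ such that, for every $n\ge\bar n$ and every admissible $\eps$ below a positive threshold depending on $(\gamma,R,n)$, there are $\tilde v,\tilde w\in C^{1,2}(\Lambda)$ with
\[
\Lc^\eps\tilde v\ge0\ge\Lc^\eps\tilde w\ \text{ on }\Ac(R,\varrho,T/n),\qquad|\tilde v-U|\vee|\tilde w-U|\le\gamma\Xi\ \text{ on }\Ac(\infty,\varrho,T/n).
\]
\item[\textup{(b)}] If $u$ is a viscosity subsolution and $u'$ is a viscosity supersolution, then $u\le u'$.
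\end{itemize}
\end{Proposition}

\begin{proof}
Below, $C$ depends only on $(L,m,T,d)$. For $j\ge0$ let
\[
r_j=\min_{i\le j+1}r(2^i),\qquad \Dc_{j,n}=\Ac(\infty,r_j/6,T/n).
\]
Let $(v_{j,n},w_{j,n})$ be the pair of Proposition \ref{P:barriers}(a) for $R=2^j$. Put $N=C_0(1+2^m)$ and choose $n_j$ with $T/n_j\le h_0(N,2^j,r_j)$.

Let $n'\ge n\ge n_j$ and $j'\in\{j,j+1\}$. Both $(v,w)=(v_{j,n},w_{j,n})$ and $(v',w')=(v_{j',n'},w_{j',n'})$ are pairs of barriers on $\Ac(2^j,r_j,T/n)$. By Lemma \ref{L:MP} and \eqref{E:gap}, each of the differences
\[
v-w',\qquad w'-v',\qquad v'-w,\qquad w-v
\]
is at most $C2^{-j}\Xi$ on $\Dc_{j,n}$. Their sum is zero. Hence the four functionals are within $C2^{-j}\Xi$ of each other on $\Dc_{j,n}$. The same argument, for $H^\eps$, applies when $(v',w')$ is the pair $(\tilde v,\tilde w)$ of Proposition \ref{P:barriers}(b) with parameters $(2^j,n,\eps)$.

Every path belongs to $\Dc_{j,n}$ for large $n$. Therefore $U_j=\limsup_nv_{j,n}$ satisfies $|U_{j+1}-U_j|\le C2^{-j}\Xi$ on $\Lambda$, and $|U_0|\le C_0$. Let $U=\lim_jU_j$. Then $|U|\le C\Xi$ and, for $n\ge n_j$,
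\begin{equation}\label{E:close}
v_{j,n},\ w_{j,n},\ \tilde v,\ \tilde w\quad\text{are within $C2^{-j}\Xi$ of $U$ on }\Dc_{j,n}.
\end{equation}
The terminal inequalities for barriers give $U(T,\cdot)=G$. Taking $j$ large and $\varrho=r_j/6$ proves (a).

For (b), enlarge $m$ beforehand so that $u$ and $-u'$ are bounded above by a multiple of $\wt_t^m$. Fix $(t,\om)$. By Lemma \ref{L:MP}, $u\le w_{j,n}+C'2^{-j}\Phi$ at $(t,\om)$ for all large $n$, with $C'$ independent of $j$. By \eqref{E:close}, $u\le U$. By symmetry, $U\le u'$.
\end{proof}

\subsection{Existence and proof of the main theorem}\label{SS:exist}

The functionals in Proposition \ref{P:U}(a) are sub and supersolutions only along some paths. Using a single set $\Ac(R_j,r_j,h_j)$ at the $j$-th stage would not suffice: when $r_j\to0$, some continuous paths lie outside infinitely many of these sets. We therefore impose all levels of accuracy up to $J$ at once.

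\begin{Proposition}\label{P:nest}
Let $G_j^\pm$, $j\ge1$, be uniformly continuous on bounded sets, with $|G_j^\pm|\le L\wt_T^m$. Suppose that the functionals $U_j^\pm=U[G_j^\pm]$ satisfy $U_j^-\le U_{j+1}^-\le U_{j+1}^+\le U_j^+$, and that both sequences converge to a functional $U$, uniformly on compact sets. Then statements \textup{(ii)} and \textup{(iii)} of Theorem \ref{T:main} hold for this $U$.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{P:U}(a) to $G_j^\pm$ with $\gamma=4^{-j}$ and $R=j$. We may take the resulting parameters $\varrho_j$ nonincreasing and $\bar n_j$ strictly increasing, the same for both signs. Fix $J\ge1$, put $h_J=T/\bar n_J$, and write
\[
\Ac_j=\Ac(j,\varrho_j,h_J),\qquad\Dc_j=\Ac(\infty,\varrho_j,h_J).
\]
The sets $\Dc_j$ decrease with $j$. Let $\eps\le\eps_J$ be admissible, where $\eps_J>0$ is below the thresholds for all $j\le J$ and $n=\bar n_J$. Add $2\cdot4^{-j}\Xi$ to the functional $\tilde v$ for $G_j^+$, and subtract it from the functional $\tilde w$ for $G_j^-$. By \eqref{E:Xi}, we obtain for each $j\le J$ functionals $a_j,b_j\in C^{1,2}(\Lambda)$ with $\Lc^\eps a_j\ge0\ge\Lc^\eps b_j$ on $\Ac_j$ and
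\begin{equation}\label{E:ab}
4^{-j}\Xi\le a_j-U_j^+\le3\cdot4^{-j}\Xi,\qquad4^{-j}\Xi\le U_j^--b_j\le3\cdot4^{-j}\Xi\qquad\text{on }\Dc_j .
\end{equation}

We construct elements of $C^{1,2}(\Lambda)$
\[
\underline u_0\le\underline u_1\le\dots\le\underline u_J<\overline u_J\le\dots\le\overline u_1\le\overline u_0
\]
such that $\Lc^\eps\underline u_j\le0\le\Lc^\eps\overline u_j$ on all of $\Lambda$ and
\begin{equation}\label{E:ind}
\overline u_j\ge U_{j+1}^++4^{-j}\Xi,\qquad\underline u_j\le U_{j+1}^--4^{-j}\Xi\qquad\text{on }\Dc_{j+1}.
\end{equation}
By \eqref{E:Xi} we can start with $\overline u_0=-\underline u_0=(M_0+L)\Xi$.

Suppose that stage $j-1$ is complete. By \eqref{E:ab} and \eqref{E:ind}, the three differences
\[
b_j-\underline u_{j-1},\qquad a_j-b_j,\qquad\overline u_{j-1}-a_j
\]
are at least $4^{-j}$ on $\Dc_j$. Let $g_1,g_2,g_3$ be their images under a smooth positive function which is the identity on $[4^{-j}/2,\infty)$. Define
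\[
b'=\underline u_{j-1}+\frac{g_1\,(\overline u_{j-1}-\underline u_{j-1})}{g_1+g_2+g_3},\qquad
a'=\underline u_{j-1}+\frac{(g_1+g_2)(\overline u_{j-1}-\underline u_{j-1})}{g_1+g_2+g_3}.
\]
Then $\underline u_{j-1}<b'<a'<\overline u_{j-1}$ on $\Lambda$. On $\Dc_j$, the functionals $a',b'$ and their derivatives agree with $a_j,b_j$ and theirs. Let $\overline u_j$ be given by Proposition \ref{P:ODE}(ii) for the pair $a'<\overline u_{j-1}$, and $\underline u_j$ by Proposition \ref{P:ODE}(iii) for the pair $\underline u_{j-1}<b'$. Since $\overline u_j\ge a'$ and $\underline u_j\le b'$, \eqref{E:ind} follows from \eqref{E:ab}. Moreover $\overline u_j=a_j$ and $\underline u_j=b_j$ on $\Ac_j$.

Now Proposition \ref{P:ODE}(i) gives $u^{J,\eps}$ between $\underline u_J$ and $\overline u_J$ with $\Lc^\eps u^{J,\eps}=0$ on $\Lambda$. It satisfies $|u^{J,\eps}|\le(M_0+L)\Xi$ and
\begin{equation}\label{E:final}
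U_j^--3\cdot4^{-j}\Xi\le u^{J,\eps}\le U_j^++3\cdot4^{-j}\Xi\qquad\text{on }\Ac(j,\varrho_j,h_J),\quad1\le j\le J .
\end{equation}
Given a compact set of paths, first choose $j$ so large that the set lies in the ball of radius $j$ and both bounds in \eqref{E:final} are close to $U$ on it. The set is then contained in $\Ac(j,\varrho_j,h_J)$ for all large $J$. Thus $u^{J,\eps}\to U$ uniformly on compact sets as $J\to\infty$, uniformly in the admissible $\eps\le\eps_J$.

Under (E), take $u_n=u^{n,0}$. In general, arrange that $\eps_J\downarrow0$. Put $\eps_0=1$ and let $u^{0,\eps}$ be a solution between $\underline u_0$ and $\overline u_0$. Then take $u_\eps=u^{J,\eps}$, with $J$ the largest index such that $\eps\le\eps_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{Step 1. $G$ is uniformly continuous on bounded sets.} Proposition \ref{P:nest} with $G_j^\pm=G$ gives (ii) and (iii) for $U=U[G]$. The sequence $(u_{1/n},H^{1/n},u_{1/n}(T,\cdot))$ shows that $U$ is a strong-viscosity solution. By Proposition \ref{P:stab} it is a continuous viscosity solution. Propositions \ref{P:stab} and \ref{P:U}(b) then give (iv), and (i) follows. In particular $U[G]$ is nondecreasing in $G$.

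\emph{Step 2. $G$ is continuous.} Write $G=\wt_T^mg$, where $g$ is continuous and $|g|\le L$. Set
\[
G_j^+(\om)=\wt_T^m\sup_{\om'}\big(g(\om')-j\|\om-\om'\|_T\big),\qquad G_j^-(\om)=\wt_T^m\inf_{\om'}\big(g(\om')+j\|\om-\om'\|_T\big).
\]
These maps are Lipschitz on bounded sets and bounded by $L\wt_T^m$. They converge monotonically to $G$, hence uniformly on compact sets. By Step 1, the functionals $U_j^\pm=U[G_j^\pm]$ are continuous and ordered as in Proposition \ref{P:nest}.

Fix $j$, and let $u_\eps^\pm\to U_j^\pm$ be the families given by Step 1. By \eqref{E:sub} for $\Lc^\eps$, Lemma \ref{L:lin} applies to $e=u_\eps^+-u_\eps^-$ with $f=0$ and $t_1=T$. Letting $\eps\to0$ and using \eqref{E:tight}, we find
\[
0\le(U_j^+-U_j^-)(t,\om)\le e^{LT}\sup_{X\in\Xc(t,\om)}\E\big[(G_j^+-G_j^-)(X)\big].
\]
By \eqref{E:tight} again, the right-hand side tends to $0$ as $j\to\infty$. The common limit $U$ of the two monotone sequences is both upper and lower semicontinuous, and $U(T,\cdot)=G$. By Dini's theorem the convergence is uniform on compact sets. Proposition \ref{P:nest} gives (ii) and (iii). As in Step 1, $U$ is a strong-viscosity solution and a viscosity solution.

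A viscosity subsolution $u$ for $G$ is also one for $G_j^+$. Hence $u\le U_j^+$ for every $j$, and $u\le U$. By symmetry and Proposition \ref{P:stab} we obtain (iv), and then (i).
\end{proof}

\begin{Remark}
(i) For $H=\frac12\tr S$, the functionals $u_n$ of Theorem \ref{T:main}(iii) are martingales along Brownian motion. Hence $U(t,\om)=\E[G(W^{t,\om})]$, where $W^{t,\om}$ is the Brownian continuation of $\om$ after $t$. This is the solution found in \cite{CR14}, now without local uniform continuity of $G$.

(ii) By construction, our classical solutions are $C^\infty$ functions of $t$, $\om(t)$, $\Upsilon_q(t,\om)$ and finitely many integrals $\int_0^ta(s,\om)ds$ of continuous functionals. They are classical in the sense of Definition \ref{D:C12}. The formulation of \cite{CR14} also asks for separate derivatives $\partial_t$ and $D^H$, for continuity in a weaker topology, and for equicontinuity on bounded sets. We do not claim these properties.

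(iii) The approximants depend on the past even when $H$ and $G$ do not. So Theorem \ref{T:main} does not address smooth approximation by functions of the current state alone, the problem considered in \cite{CS}.

(iv) The structure condition of \cite{TZ} is imposed only for $p=\beta(\om(t)-\om'(t))$ and a $3\beta$-coupled pair. In this respect it is formally weaker than (H3).
\end{Remark}

\subsection{The need for a perturbation: a degenerate example}

Statement (iii) of Theorem \ref{T:main} is false without (E).

\begin{Proposition}
Let $d=1$, $H=|p|$ and $G(\om)=|\om(T)|$. Let $K$ be the compact set of $1$-Lipschitz paths with $\om(T)=0$. Then $U(t,\om)=|\om(t)|+T-t$, and every classical solution $u$ of $\partial_tu+|Du|=0$, whatever its terminal value, satisfies $\sup_{[0,T]\times K}|u-U|\ge T/2$.
\end{Proposition}

\begin{proof}
The functional $|\om(t)|+T-t$ is the maximum of two classical subsolutions, so it is a viscosity subsolution. It is nonincreasing along $1$-Lipschitz continuations. Hence a test function $\varphi$ from below satisfies $\partial_t\varphi+bD\varphi\le0$ at the contact point for all $|b|\le1$. So this functional is the viscosity solution $U$.

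Let $\kappa>0$ and $b=Du/\sqrt{|Du|^2+\kappa^2}$. The map $\om\mapsto-\int_\cdot^Tb(s,\om)\,ds$ is continuous from the convex compact set $K$ to itself. By Schauder's theorem it has a fixed point $\om$. Along this path $\frac d{dt}u=-|Du|+bDu\ge-\kappa$. Thus $u(0,\om)-u(T,\om)\le\kappa T$, whereas $U(0,\om)-U(T,\om)\ge T$. Let $\kappa\to0$.
\end{proof}

\appendix
\section*{Appendix}

We prove Proposition \ref{P:barriers}. Throughout, $H$ is nonincreasing in $y$, $G$ is uniformly continuous on bounded sets, and $R\ge1$ is fixed.

\section{Perron's method for the frozen equations}

\paragraph{Constants.} Let $\Pi$ be the projection of $\R^d$ onto the closed ball $B_R$. For $t\le T$ put $H_R(t,\om,\cdot)=H(t^+,\Pi\circ\om,\cdot)$, and put $G_R(\om)=G(\Pi\circ\om)$. Set
\[
L_R=L(1+R)^2,\quad M=L(1+R)^m+1,\quad R'=M(2+2T),\quad\rho=\rho_{R'},\quad\delta=\frac1{R(2+T)} .
\]
Write $\Psi=\Psi_4$, and let $c$ be its constant in Lemma \ref{L:gauge}. Since $G_R$ is bounded and uniformly continuous, there is $\alpha\ge1$ with
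\begin{equation}\label{E:alpha}
|G_R(\om)-G_R(\om')|\le\delta/2+\alpha\|\om-\om'\|_T^4 .
\end{equation}
For each $\eta>0$ there is $C_\eta$ such that $\rho(s)\le\eta+C_\eta s$ and $s\le\eta+C_\eta s^4$ for all $s\ge0$. So there is $C_1$ with
\begin{equation}\label{E:C1}
2\rho(7c\gamma\ell^4+\ell)\le\delta/2+C_1\gamma\ell^4\qquad\text{for all }\gamma\ge1,\ \ell\ge0 .
\end{equation}
Let $\gamma(t)=\alpha e^{8C_1(T-t)}$. Choose $r=r(R)\in(0,1]$ so that
\begin{equation}\label{E:r}
128\,C_1\gamma(-1)r^4\le\delta/4,\qquad|G_R(\om)-G_R(\om')|\le\delta/4\ \text{ if }\|\om-\om'\|_T\le2r .
\end{equation}
None of these constants depends on $n$.

\paragraph{Frozen Hamiltonians.} Fix $n$ and let $t_k=kT/n$. For $\bx=(x_0,\dots,x_k)\in(\R^d)^{k+1}$, put $|\bx|_\infty=\max_l|x_l|$. Let $P\bx$ be the path which interpolates the points $(t_l,x_l)$ linearly and is constant after $t_k$. For $0\le k<n$ define
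\[
F_k^+(t,\bx,y,p,S)=\lim_{\kappa\downarrow0}\sup\big\{H_R(s,\om,y,p,S):\ s\le T,\ |s-t|<\kappa,\ \|\om-P\bx\|_T<2r+\kappa\big\},
\]
and define $F_k^-$ with an infimum in place of the supremum. Then $F_k^+$ is upper and $F_k^-$ is lower semicontinuous. Both are $L_R$-Lipschitz in $(y,p,S)$, nonincreasing in $y$ and nondecreasing in $S$. They satisfy $|F_k^\pm(t,\bx,0,0,0)|<M$, and they inherit (E) when it holds. Moreover
\begin{equation}\label{E:sand}
F_k^-(t,\bx,\cdot)\le H(t,\om,\cdot)\le F_k^+(t,\bx,\cdot)\quad\text{if }\|\om\|_t\le R\text{ and }\|\om(\cdot\wedge t)-P\bx\|_T\le2r .
\end{equation}

\begin{Lemma}\label{L:struct}
If $(S,S')$ is $\beta$-coupled, $|y|\le R'$ and $\ell\ge|\bx-\bx'|_\infty+2r$, then
\[
F_k^+(t,\bx,y,p,S)-F_k^-(t,\bx',y,p,S')\le2\rho\big(2\beta\ell^2+(1+|p|)\ell\big).
\]
\end{Lemma}

\begin{proof}
Define $S''\in\Sd$ by $S''\zeta\cdot\zeta=\max_\xi(S\xi\cdot\xi-2\beta|\xi-\zeta|^2)$. Then $S\le S''\le2\beta I$, and $(S,S'')$ is $2\beta$-coupled. So is $(S'',S')$, because $|\xi-\xi'|^2\le2|\xi-\zeta|^2+2|\zeta-\xi'|^2$. Let $A(s)=H_R(s,P\bx,y,p,S'')$, a continuous function of $s$. By (H3), each of $F_k^+(t,\bx,y,p,S)-A(t)$ and $A(t)-F_k^-(t,\bx',y,p,S')$ is at most $\rho(2\beta\ell^2+(1+|p|)\ell)$.
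\end{proof}

\paragraph{Lower and upper functions.} Call a function $\varphi(t,\bx,x)$ on $\R\times(\R^d)^{k+1}\times\R^d$ \emph{regular} if $\varphi$, $\partial_t\varphi$, $D_x\varphi$, $D_x^2\varphi$ are continuous with polynomial growth. Put
\begin{gather*}
\Fc_k^\pm\varphi=\partial_t\varphi+F_k^\pm(t,\bx,\varphi,D_x\varphi,D_x^2\varphi),\\
Q_k=(-1,t_{k+1}]\times(\R^d)^{k+2},\qquad b_k(t)=M(1+2T-t-t_k).
\end{gather*}
On $Q_k$ we have $M\le b_k\le R'$ and $\Fc_k^-(-b_k)>0>\Fc_k^+b_k$.

We define functions $u_k^\pm$ on $Q_k$ by backward induction on $k$. Their terminal data are
\[
g_{n-1}^\pm(\bx,x)=G_R(P(\bx,x))\pm\delta/4,\qquad g_k^\pm(\bx,x)=u_{k+1}^\pm(t_{k+1},(\bx,x),x)\quad(k<n-1).
\]
A \emph{lower function} of level $k$ is the maximum $f$ on $Q_k$ of finitely many regular functions $\varphi_i$, one of which is $-b_k$, such that:
\begin{itemize}
\item $f=-b_k$ outside a compact subset of $Q_k$;
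\item $\Fc_k^-\varphi_i>0$ at every point of $Q_k$ where $\varphi_i=f$;
\item $f(t_{k+1},\cdot)<g_k^-$.
\end{itemize}
The maximum of two lower functions is a lower function. Let $u_k^-$ be the supremum of all lower functions. \emph{Upper functions} and their infimum $u_k^+$ are defined symmetrically, using minima, $b_k$, $\Fc_k^+$ and $g_k^+$.

\begin{Lemma}\label{L:Perron}
The function $u_k^-$ is lower semicontinuous, $|u_k^-|\le b_k$, and $u_k^-(t_{k+1},\cdot)=g_k^-$. For each $\bx$, the function $u_k^-(\cdot,\bx,\cdot)$ satisfies $\Fc_k^-u\le0$ in the viscosity sense on $(-1,t_{k+1})\times\R^d$. The symmetric statements hold for $u_k^+$.
\end{Lemma}

\begin{proof}
By induction, $g_k^-$ is lower semicontinuous and $|g_k^-|<b_k(t_{k+1})$. Thus $-b_k$ is a lower function, and $u_k^-\ge-b_k$ is lower semicontinuous.

\emph{Upper bound.} Suppose that a lower function $f$ exceeds $b_k$ somewhere. Then $f-b_k$ has a positive maximum at a point with $-1<t<t_{k+1}$. If $\varphi_i=f$ at that point, then $\partial_t\varphi_i=-M$, $\varphi_i>0$, $D_x\varphi_i=0$ and $D_x^2\varphi_i\le0$ there. This gives $\Fc_k^-\varphi_i<0$, a contradiction.

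\emph{Terminal value.} Write $\xi=(\bx,x)$. Fix $\xi_0$ and a number $y_0$ with $-b_k(t_{k+1})<y_0<g_k^-(\xi_0)$. For $N_1$ large, $y_0-N_1|\xi-\xi_0|^2<g_k^-(\xi)$ for all $\xi$. Let
\[
\varphi=y_0-N_1|\xi-\xi_0|^2-N_2(t_{k+1}-t).
\]
On the set $Q_k\cap\{\varphi\ge-b_k\}$, the quantities $\varphi$, $D_x\varphi$, $D_x^2\varphi$ are bounded independently of $N_2>0$. For $N_2$ large, this set is compact and $\Fc_k^-\varphi>0$ on it. Hence $\varphi\vee(-b_k)$ is a lower function, and $u_k^-(t_{k+1},\xi_0)\ge y_0$.

\emph{Viscosity inequality.} Write $z=(t,x)$. Suppose that $\psi$ is $C^{1,2}$, that $u_k^-(\cdot,\bx_0,\cdot)-\psi$ has a strict local minimum equal to $0$ at an interior point $z_0$, and that $\Fc_k^-\psi>0$ at $(z_0,\bx_0)$. By lower semicontinuity we can choose closed balls $B'\subset B$ of different radii centred at $z_0$, contained in $(-1,t_{k+1})\times\R^d$, and then $\kappa>0$, such that
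\[
\Fc_k^-(\psi+\kappa)>0\ \text{ on }B\times\{|\bx-\bx_0|\le\kappa\},\qquad\psi+\kappa<u_k^-(\cdot,\bx_0,\cdot)\ \text{ on }\overline{B\setminus B'} .
\]
By compactness and stability under maxima, there are a lower function $f$ and $\kappa'\in(0,\kappa]$ such that $\psi+\kappa<f$ on $\overline{B\setminus B'}\times\{|\bx-\bx_0|\le\kappa'\}$. Let $\chi(z)\in[0,1]$ be a smooth cutoff, equal to $1$ near $B'$ and supported in the interior of $B$. Put
\[
\varphi=\chi\,(\psi+\kappa)-N(1-\chi)-N|\bx-\bx_0|^2 .
\]
For $N$ large, $\varphi<f$ outside $B'\times\{|\bx-\bx_0|\le\kappa'\}$. On that set $\Fc_k^-\varphi\ge\Fc_k^-(\psi+\kappa)>0$, by monotonicity in $y$. So $f\vee\varphi$ is a lower function. It exceeds $u_k^-$ at $(z_0,\bx_0)$, a contradiction.
\end{proof}

The next estimate is uniform in the number of grid points. The reason is the identity $\Psi(a,z)=\Psi(a\vee|z|,z)$, by which nothing is lost at the times $t_k$.

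\begin{Lemma}\label{L:double}
For all $k$ and all $(t,\bx,x),(t,\bx',x')\in Q_k$,
\begin{equation}\label{E:double}
u_k^+(t,\bx,x)-u_k^-(t,\bx',x')\le\gamma(t)\Psi(|\bx-\bx'|_\infty,x-x')+\delta(1+T-t).
\end{equation}
\end{Lemma}

\begin{proof}
We argue by backward induction on $k$. The inequality holds at $t=t_{k+1}$: for $k=n-1$ by \eqref{E:alpha}, and otherwise by the induction hypothesis and the identity just recalled.

Fix $\bx,\bx'$, put $a=|\bx-\bx'|_\infty$, and suppose that \eqref{E:double} fails somewhere. Subtract from its left-hand side the right-hand side and the term
\[
\eta\big(\sqrt{1+|x|^2}+(1+t)^{-1}\big).
\]
For small $\eta>0$ the result attains a positive maximum at some $(t,x,x')$ with $-1<t<t_{k+1}$. Put $z=x-x'$, $\ell=(a\vee|z|)+2r$, $\gamma=\gamma(t)$, $p=\gamma D_z\Psi(a,z)$ and $\beta_0=c\gamma\ell^2$. Then $|p|\le c\gamma\ell^3$ and $\gamma|D_z^2\Psi(a,z)|\le\beta_0$.

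Apply the parabolic Crandall--Ishii lemma \cite[Theorem 8.3]{CIL}, with time reversed and parameter $1/\beta_0$. Its hypothesis on the time components of the jets holds by Lemma \ref{L:Perron}, since $F_k^\pm$ are locally bounded. It gives $(\tau,p,S)$ in the closed parabolic superjet at $(t,x)$ of $u_k^+(\cdot,\bx,\cdot)$ minus the $\eta$-term, and $(\tau',p,S')$ in the closed parabolic subjet of $u_k^-(\cdot,\bx',\cdot)$ at $(t,x')$, such that
\[
\tau'-\tau=8C_1\gamma\Psi(a,z)+\delta,\qquad
-3\beta_0I\le\begin{pmatrix}S&0\\0&-S'\end{pmatrix}\le3\beta_0\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
In particular $(S,S')$ is $3\beta_0$-coupled. The viscosity inequalities extend to closed jets by the semicontinuity of $F_k^\pm$. Let $y=u_k^-(t,\bx',x')$, so that $|y|\le R'$ and $y<u_k^+(t,\bx,x)$. Using monotonicity in $y$, we get
\[
\tau+F_k^+(t,\bx,y,p,S)\ge-2L_R\eta,\qquad\tau'+F_k^-(t,\bx',y,p,S')\le0 .
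\]
Now combine Lemma \ref{L:struct}, \eqref{E:C1}, the bound $\ell^4\le8\Psi(a,z)+128r^4$, and \eqref{E:r}:
\[
8C_1\gamma\Psi+\delta\le2L_R\eta+2\rho(7c\gamma\ell^4+\ell)\le2L_R\eta+8C_1\gamma\Psi+3\delta/4 .
\]
This is false for small $\eta$.
\end{proof}

\begin{Corollary}\label{C:extract}
Let $Z_k=[t_k,t_{k+1}]\times B_R^{k+2}$. There are lower functions $f_k^-$ and upper functions $f_k^+$, $0\le k<n$, such that
\begin{equation}\label{E:f1}
f_k^+-f_k^-<1/R\quad\text{on }Z_k
\end{equation}
and, for $1\le k<n$ and all $(\bx,x)\in(\R^d)^k\times\R^d$,
\begin{equation}\label{E:f2}
f_k^-(t_k,(\bx,x),x)>f_{k-1}^-(t_k,\bx,x),\qquad f_k^+(t_k,(\bx,x),x)<f_{k-1}^+(t_k,\bx,x).
\end{equation}
\end{Corollary}

\begin{proof}
By Lemma \ref{L:double}, $u_k^+-u_k^-\le\delta(1+T)<1/R$ on $Z_k$. Compactness and stability under maxima and minima give \eqref{E:f1}. We obtain \eqref{E:f2} successively for $k=1,2,\dots$ by increasing $f_k^-$ and decreasing $f_k^+$. Outside a compact set the first inequality is automatic, since there $f_{k-1}^-=-b_{k-1}<-b_k\le f_k^-$. On that compact set it can be achieved because $f_{k-1}^-(t_k,\cdot)<g_{k-1}^-$. The second inequality is symmetric.
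\end{proof}

\section{Smoothing a maximum without convexity}

\begin{Lemma}\label{L:smooth}
Let $F(t,\bx,y,p,S)$ be lower semicontinuous and uniformly Lipschitz in $(y,p,S)$. Suppose that $F(\cdot,S+S')\ge F(\cdot,S)+\lambda\tr S'$ for all $S'\ge0$, where $\lambda>0$. Put $\Fc\varphi=\partial_t\varphi+F(t,\bx,\varphi,D_x\varphi,D_x^2\varphi)$. Let $f=\max_{i\le N}\varphi_i$, where each $\varphi_i$ is regular and $\Fc\varphi_i>0$ on $Z_k\cap\{\varphi_i=f\}$. Then for each $\eta>0$ there is a $C^\infty$ function $\tilde f$, of polynomial growth in $(\bx,x)$ together with its derivatives, such that $|\tilde f-f|\le\eta$ on $Z_k$ and
\[
\int_{t_k}^{t_{k+1}}\sup_{x\in B_R}\big(\Fc\tilde f(t,\bx,x)\big)^-\,dt\le\eta\qquad\text{for every }\bx\in B_R^{k+1}.
\]
\end{Lemma}

\begin{proof}
Repeating a function if necessary, we assume $N\ge2$.

\emph{Step 1. Reduction.} By compactness and lower semicontinuity, the hypothesis on the $\varphi_i$ persists under perturbations which are uniformly small on $Z_k$ together with their derivatives $\partial_t$, $D_x$, $D_x^2$. At the cost of an error $\eta/2$ in $f$, we may therefore assume that
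\[
\varphi_i=p_i(t,\bx,x)+c_ie^t,
\]
where the $p_i$ are polynomials and the numbers $c_i$ are distinct. There is $\kappa>0$ such that $\Fc\varphi_i\ge\kappa$ on $Z_k\cap\{\varphi_i=f\}$ for each $i$.

\emph{Step 2. Tangencies occur at finitely many times.} Define the continuous function
\[
\zeta(t,\bx)=\min_{i\ne l}\ \min_{x\in B_R}\big(|\varphi_i-\varphi_l|\vee|D_x\varphi_i-D_x\varphi_l|\big).
\]
We claim that, for \emph{every} $\bx$, it has finitely many zeros $t\in[t_k,t_{k+1}]$. Fix $\bx$ and $i\ne l$, and let
\[
\Sigma=\big\{(t,s)\in\R^2:\ s\text{ is a critical value of }x\mapsto(p_i-p_l)(t,\bx,x)\big\}.
\]
This set is the projection of an algebraic set, so it is semialgebraic by the Tarski--Seidenberg theorem. It has measure zero by the theorems of Sard and Fubini. A semialgebraic set is a finite union of sets $\{Q=0,\ Q_1>0,\dots,Q_j>0\}$ with polynomials $Q,Q_1,\dots,Q_j$, and such a set is open if $Q\equiv0$. Hence $\Sigma$ lies in the zero set of a nonzero polynomial $Q^*$. If $\varphi_i-\varphi_l$ and its $x$-gradient vanish at $(t,\bx,x)$, then $Q^*(t,(c_l-c_i)e^t)=0$. This analytic function of $t$ is not identically zero, because $c_l\ne c_i$ and the exponential is transcendental. The claim follows.

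The Lebesgue measure of $\{t\in[t_k,t_{k+1}]:\zeta(t,\bx)\le s\}$ is upper semicontinuous in $\bx$ and decreases to $0$ as $s\downarrow0$. By Dini's theorem it tends to $0$ uniformly in $\bx\in B_R^{k+1}$.

\emph{Step 3. The regularized maximum.} For $\sigma>0$ let
\[
f^\sigma=\sigma\log\sum_ie^{\varphi_i/\sigma},\qquad\mu_i=e^{(\varphi_i-f^\sigma)/\sigma}.
\]
Then $0\le f^\sigma-f\le\sigma\log N$ and $\sum_i\mu_i=1$. The first derivatives of $f^\sigma$ are the $\mu$-averages of those of the $\varphi_i$, and
\[
D_x^2f^\sigma=\sum_i\mu_iD_x^2\varphi_i+\frac1\sigma\sum_{i<l}\mu_i\mu_l\,(D_x\varphi_i-D_x\varphi_l)^{\otimes2}.
\]
At a point of $Z_k$ choose $i$ with $\varphi_i=f$, so that $\mu_i\ge1/N$. Ellipticity and the Lipschitz property give, with $C$ independent of $\sigma$ and of the point,
\[
\Fc f^\sigma\ge\kappa-C\sigma+\sum_{l\ne i}\mu_l\Big(\frac{\lambda}{N\sigma}|D_x\varphi_i-D_x\varphi_l|^2-C\Big).
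\]
In particular $\Fc f^\sigma\ge-2C$ for $\sigma\le1$. Suppose that $\zeta(t,\bx)>\sigma^{1/4}$, and let $l\ne i$. If $|D_x\varphi_i-D_x\varphi_l|>\sigma^{1/4}$, the $l$-th term is nonnegative for small $\sigma$. Otherwise $\varphi_i-\varphi_l>\sigma^{1/4}$, so $\mu_l\le\exp(-\sigma^{-3/4})$. Thus, for small $\sigma$, we have $\Fc f^\sigma\ge0$ wherever $\zeta>\sigma^{1/4}$. By Step 2 we can take $\tilde f=f^\sigma$ with $\sigma$ small.
\end{proof}

\section{Construction of the barriers}

\begin{proof}[Proof of Proposition \ref{P:barriers}]
Let $r$ be as in \eqref{E:r}, let $\Ac=\Ac(R,r,T/n)$, and take $f_k^\pm$ from Corollary \ref{C:extract}. By compactness and lower semicontinuity there is $\bar\eps\in(0,1]$ such that the components $\varphi_i$ of every $f_k^-$ satisfy
\begin{equation}\label{E:strict}
\Fc_k^-\varphi_i+\eps\tr D_x^2\varphi_i>0\quad\text{on }Z_k\cap\{\varphi_i=f_k^-\},\qquad0\le\eps\le\bar\eps,
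\end{equation}
and such that the symmetric inequalities hold for $f_k^+$. For $\om\in\Ac$ and $t\in[t_k,t_{k+1}]$ we have
\begin{equation}\label{E:poly}
\|\om(\cdot\wedge t)-P(\om(t_0),\dots,\om(t_k))\|_T\le r,\qquad\|\om-P(\om(t_0),\dots,\om(t_n))\|_T\le r .
\end{equation}

\emph{Part} (a). For $t\in[t_k,t_{k+1})$, and for $t=T$ with $k=n-1$, define
\[
v(t,\om)=f_k^-\big(t,\om(t_0),\dots,\om(t_k),\om(t)\big).
\]
Define $w$ in the same way from $f_k^+$. Both are bounded by $R'$. By \eqref{E:f2}, $v$ is upper and $w$ is lower semicontinuous. By \eqref{E:f1}, $w-v\le1/R$ on $\Ac$. By \eqref{E:r} and \eqref{E:poly}, $v(T,\cdot)\le G\le w(T,\cdot)$ on $\Ac$.

Let $\om\in\Ac$ and $t_k\le t<t'<t_{k+1}$. Choose a component $\varphi_i$ attaining the maximum that defines $v(t,\om)$. The functional $\psi(s,\om')=\varphi_i(s,\om'(t_0),\dots,\om'(t_k),\om'(s))$ belongs to $C_p^{1,2}([t,t']\times\Omega)$ and touches $v$ from below at $(t,\om)$. By \eqref{E:sand}, \eqref{E:strict} and \eqref{E:poly}, $\Lc^\eps\psi(t,\om)>0$. So $v$ is a lower barrier, and likewise $w$ is an upper barrier.

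\emph{Part} (b). Let $\eps\le\bar\eps$ be admissible. By \eqref{E:strict}, Lemma \ref{L:smooth} applies to $f_k^-$ with $F=F_k^-+\eps\tr S$, and symmetrically to $f_k^+$. Let $\tilde f_k^\pm$ be the resulting functions. Take $\eta$ so small that $2(n+1)\eta\le1/R$ and that the following strict inequalities persist for $\tilde f_k^\pm$ when all space arguments lie in $B_R$: \eqref{E:f1}, \eqref{E:f2}, and the terminal inequalities with $g_{n-1}^\pm$. This is possible because $g_{n-1}^\pm$ are continuous.

It remains to smooth the passage from one interval to the next. Let $0<\tau<T/(2n)$. Choose smooth monotone functions $\chi_k$ and $\theta_k$ as follows. For $k\ge1$, $\chi_k$ equals $0$ before $t_k$ and $1$ after $t_k+\tau$, while $\chi_0\equiv1$. For $k\ge0$, $\theta_k$ equals $1$ before $t_k+\tau$ and $0$ after $t_k+2\tau$. Define
\[
y_k(t,\om)=\theta_k(t)\om(t)-\int_0^t\theta_k'(s)\om(s)\,ds .
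\]
Its derivatives are $(0,\theta_kI,0)$. It is a convex combination of values of $\om$, and it equals $\om(t)$ for $t\le t_k+\tau$. For $t\ge t_k+2\tau$ it does not depend on $t$, and it lies within $r$ of $\om(t_k)$ if $\om\in\Ac$. For $t\in[t_k,t_{k+1}]$ put
\[
v_0(t,\om)=\chi_k(t)\,\tilde f_k^-(t,y_0,\dots,y_k,\om(t))+(1-\chi_k(t))\,\tilde f_{k-1}^-(t,y_0,\dots,y_{k-1},\om(t)),
\]
the second term being absent for $k=0$. This is a smooth function of $(t,y_0,\dots,y_{n-1},\om(t))$, and $v_0\in C_p^{1,2}(\Lambda)$. Define $w_0$ in the same way from $\tilde f_k^+$.

Take $\tau$ so small that, for space arguments in $B_R$, the inequalities \eqref{E:f2} for $\tilde f^\pm$ remain valid with $t_k$ replaced by any $t\in[t_k,t_k+\tau]$, and \eqref{E:f1} for $\tilde f_{k-1}^\pm$ remains valid up to time $t_k+\tau$. Then $w_0-v_0\le1/R$ on $\Ac$. For $\om\in\Ac$ and $t=T$, the path $P(y_0,\dots,y_{n-1},\om(T))$ is within $2r$ of $\om$. So \eqref{E:r} gives $v_0(T,\cdot)\le G\le w_0(T,\cdot)$ on $\Ac$.

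Let $\om\in\Ac$. On $[t_k+2\tau,t_{k+1}]$, the vector $\mathbf y=(y_0,\dots,y_k)$ is constant in time and has zero derivatives, and $\|\om(\cdot\wedge t)-P\mathbf y\|_T\le2r$. By \eqref{E:sand} and Lemma \ref{L:smooth}, the integral of $(\Lc^\eps v_0)^-(\cdot,\om)$ over this interval is at most $\eta$. On $[t_k,t_k+2\tau]$, all terms of $\Lc^\eps v_0$ are bounded independently of $\tau$ and $\om\in\Ac$, except $\chi_k'(\tilde f_k^--\tilde f_{k-1}^-)$. Where $\chi_k'\ne0$ we have $y_k=\om(t)$, so this term is nonnegative by the choice of $\tau$. Decreasing $\tau$ further, we obtain
\[
\int_0^T(\Lc^\eps v_0)^-(s,\om)\,ds\le(n+1)\eta,\qquad\om\in\Ac,
\]
and the same bound for $(\Lc^\eps w_0)^+$. Set
\[
\tilde v=v_0+\int_0^t(\Lc^\eps v_0)^-ds-(n+1)\eta,\qquad\tilde w=w_0-\int_0^t(\Lc^\eps w_0)^+ds+(n+1)\eta .
\]
These functionals belong to $C_p^{1,2}(\Lambda)$. On $\Ac$ we have $v_0-(n+1)\eta\le\tilde v\le v_0$. Since $H$ is nonincreasing in $y$,
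\[
\Lc^\eps\tilde v\ge\Lc^\eps v_0+(\Lc^\eps v_0)^-\ge0\quad\text{on }\Ac .
\]
Symmetrically, $\Lc^\eps\tilde w\le0$ on $\Ac$. Also $\tilde v(T,\cdot)\le G\le\tilde w(T,\cdot)$ and $\tilde w-\tilde v\le2/R$ on $\Ac$.

Finally, for small $\tau$ we have $|\tilde v|,|\tilde w|\le R'+2$ on $\Ac$. Compose both with a smooth function which is the identity on $[-R'-3,R'+3]$, is bounded by $R'+4$, and has bounded derivatives. This changes neither the functionals nor their derivatives on $\Ac$. Since $R'+4\le C_0R^m$ for a constant $C_0=C_0(L,m,T)$, the proof is complete.
\end{proof}

\end{document}
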